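\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dei}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
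\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\Cxi}{\mathrm{Cx}^A_\infty}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Li}{\mathrm{L}_\infty}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{Manifolds over algebras and schemes as homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Millès identified formal complex manifolds with homotopy algebras over an operad. We extend this equivalence of categories from $\Cb$ to every associative algebra $A$ acting integrably on the tangent bundle, with no regularity assumption on the action. For commutative $A$ we compute the operad, and we show that formal $A$-manifolds are the dg Lie algebras over $A$ with cohomology in degree one. This description converges for analytic germs, and it extends from algebras to schemes. The case of the real conic describes formal hypercomplex manifolds by an operad freely generated over the quaternions.
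\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A complex structure on a manifold $M$ amounts to an action of the algebra $\Cb$ on $TM$ with vanishing Nijenhuis torsion \cite{NN57}. This makes sense with any associative algebra $A$ in place of $\Cb$, and we call the resulting objects \emph{$A$-manifolds} (Definition \ref{defA}). For $A=\Rb[x]$ they are the manifolds with a Nijenhuis operator \cite{BKM22}. For the quaternions they are the hypercomplex manifolds. For finite-dimensional commutative $A$ they include the classical manifolds over algebras \cite{Vis02}. Unlike complex manifolds, they have local moduli in general, and they have singular points, where the isomorphism class of the $A$-module $T_pM$ jumps.\\

The Taylor coefficients of a geometric structure can often be read as the operations of a homotopy algebra. S.~Merkulov did this for one Nijenhuis operator \cite{Mer05}. H.~Strohmayer proved that Merkulov's operad is Koszul and treated compatible pairs \cite{Str09}. For $A=\Cb$, J.~Millès obtained a statement which also accounts for the maps \cite{Mil14}: formal complex manifolds and holomorphic maps form the category of homotopy algebras over a Koszul operad $\Cx$, with their $\infty$-morphisms. J.~Bellier-Millès and S.~Yalin \cite{BMY24} have since studied a curved version of $\Cx$, which they view as the real operad of complex Lie algebras, and related it to derived complex geometry. The equivalence of \cite{Mil14} and its sequel concern the single algebra $\Cb$.\\

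We remove this restriction. To each associative algebra $A$ over a field of characteristic $0$ we attach an explicit dg operad $\Cxi$, which is the operad of \cite{Mil14} when $A=\Cb$.

\begin{thmintro}[Theorems \ref{main} and \ref{homotopy}]
For every associative algebra $A$, there is an equivalence of categories
$$
\left\{ \begin{gathered} \Cxi\textrm{-algebras in degree } 0\\ \textrm{with } \infty\textrm{-morphisms} \end{gathered} \right\} \xrightarrow{\ \cong\ }
\left\{ \begin{gathered} \textrm{Formal } A\textrm{-manifolds}\\ \textrm{with holomorphic maps} \end{gathered} \right\}.
$$
Both are equivalent to the $\infty$-category of dg $\Cxi$-algebras with cohomology concentrated in degree $0$.
\end{thmintro}

When $A$ is commutative, we prove that $\Cxi$ is a Koszul resolution of the operad of Lie algebras over $A$, up to a shift. The homotopies can then be removed.

\begin{thmintro}[Theorem \ref{strict}]
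For every commutative algebra $A$, the category of formal $A$-manifolds is equivalent to the $\infty$-category of dg Lie algebras over $A$ with cohomology concentrated in degree $1$.
\end{thmintro}

Thus a deformation problem governed by such a Lie algebra has a moduli space with an integrable action of $A$. Every integrable action arises in this way, from a Lie algebra which is unique up to quasi-isomorphism. For $A=\Cb$ these Lie algebras are abelian up to homotopy, and this is the formal Newlander--Nirenberg theorem. For general $A$ they carry the moduli and the singularities. The next result is the convergent form of this statement.

\begin{thmintro}[Theorem \ref{conv}]
Let $A$ be a local analytic algebra. Germs of analytic $A$-manifolds are equivalent to convergent $\Li$-algebras over $A$ which resolve a finite-dimensional module, with homotopy classes of convergent $\infty$-morphisms. Each germ has a unique minimal model. The last assertion also holds for smooth germs when $A$ is finite-dimensional.
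\end{thmintro}

We finally globalise in two directions. Over a smooth manifold, $A$-structures are flat families of $\Cxi$-algebras (Theorem \ref{families}), as in \cite{Mil14}. In the other direction, $\Spec A$ can be replaced by a scheme.

\begin{thmintro}[Theorem \ref{schemes}]
Let $X$ be a separated Noetherian scheme. Formal $X$-manifolds (Definition \ref{defX}) are equivalent to dg Lie algebras on $X$ whose only cohomology sheaf lies in degree $1$ and is coherent, globally generated and acyclic, with a finite-dimensional space of sections.
\end{thmintro}

For $X=\Pb^1$ this covers Nijenhuis operators and Veronese webs \cite{GZ91} at once. For the conic without real points, it shows that formal hypercomplex manifolds are the strict algebras over an operad freely generated over $\Hb$ (Corollary \ref{hyper}). This last case is a formal version of the twistor correspondence \cite{Pen76, HKLR87}.\\

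Two further sources should be named. Proposition \ref{lift} adapts the universal Lie $\infty$-algebroid of a singular foliation, due to C.~Laurent-Gengoux, S.~Lavau and T.~Strobl \cite{LLS20}; see also \cite{LL22}. For one operator with a cyclic tangent module, the coordinates built in Section \ref{secconv} are the first companion coordinates of A.~Bolsinov, A.~Konyaev and V.~Matveev \cite{BKM20}.

For noncommutative $A$ we do not compute the cohomology of $\Cxi$, and we prove no convergence statement.

\subsection*{Layout}

Section \ref{secA} defines $A$-manifolds. Section \ref{secop} constructs the operad $\Cxi$ and proves Koszulity in the commutative case. Section \ref{secformal} contains the formal equivalences. Section \ref{secconv} compares $\Li$-algebras with singular foliations and proves the convergence theorem. Section \ref{secglob} treats families, schemes and hypercomplex manifolds.

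\subsection*{Notations}

The ground field $k$ has characteristic $0$. For vector spaces $V$ and $W$, we write $W\ps{V}=\prod_{n\geq 0}\Hom(S^nV,W)$ for the power series in a variable $t\in V$ with values in $W$, and $\partial_v$ for the derivative in the direction $v$. The operad $\Lie_1$ is generated by a symmetric bracket $\ell$ of degree $1$ subject to the Jacobi relation. A $\Lie_1$-algebra $\g$ is thus a dg Lie algebra $\g[-1]$. In our $\Li$-algebras, likewise, all brackets have degree $1$.

\subsection*{Conventions}

Algebras are unital, gradings are cohomological and repeated indices are summed. In Sections \ref{secA} to \ref{secformal}, algebras and formal manifolds may have infinite dimension. Dual spaces then carry their linearly compact topology, their tensor products are completed and their ideals are closed.

\section{Structures over an algebra}\label{secA}

Let $M$ be a smooth, analytic or formal manifold, and let $T_M$ be its module of vector fields. The formal manifold $\widehat V$ attached to a vector space $V$ has vector fields $V\ps{V}$ and endomorphism fields $\End(V)\ps{V}$. Its maps to $\widehat W$ are the series in $W\ps V$ without constant term.

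Let $a\mapsto J_a$ be a morphism of algebras from $A$ to the endomorphism fields of $M$. For $a,b\in A$, we put
$$
\N_{a,b}(X,Y):=[J_aX,J_bY]-J_a[X,J_bY]-J_b[J_aX,Y]+J_aJ_b[X,Y].
$$
In coordinates,
\begin{equation}\label{torsion}
\N_{a,b}(X,Y)=(\partial_{J_aX}J_b)Y-(\partial_{J_bY}J_a)X-J_a(\partial_XJ_b)Y+J_b(\partial_YJ_a)X-J_{[a,b]}\partial_YX .
\end{equation}
A finite sum $\sum\N_{a_i,b_i}$ is therefore a tensor as soon as $\sum[a_i,b_i]=0$.

\begin{dei}\label{defA}
The action $J$ is \emph{integrable}, and $(M,J)$ is an \emph{$A$-manifold}, if $\sum\N_{a_i,b_i}=0$ whenever $\sum[a_i,b_i]=0$ in $A$. A map $F:(M,J)\to(M',J')$ is \emph{holomorphic} if $dF\cdot J_a=J'_a(F)\cdot dF$ for all $a\in A$.
\end{dei}

Note that $\N_{1,a}=\N_{a,1}=0$. If $A$ is commutative, integrability means that all the $\N_{a,b}$ vanish. It is enough to test this on generators of $A$, because
$$
\N_{aa',b}(X,Y)=\N_{a,b}(J_{a'}X,Y)+J_a\N_{a',b}(X,Y),\qquad \N_{a,b}(X,Y)=-\N_{b,a}(Y,X).
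$$
We recover complex structures for $A=\Cb$ and Nijenhuis operators for $A=k[x]$.

For $A=\Hb$, the commutator is an isomorphism $\Lambda^2\mathrm{Im}\,\Hb\to\mathrm{Im}\,\Hb$. Integrability then means that $\N_{a,a}=0$ for every imaginary $a$, which is the definition of a hypercomplex structure.

\section{Operadic interpretation}\label{secop}

In this section, we construct $\Cxi$ as the cobar construction of a curved cooperad, which we describe through its dual. We then identify its homotopy type when $A$ is commutative. We use \cite{LV12} for operads and \cite{HM12} for curved cooperads.

\subsection{The curved cooperad}

Fix a linear form $\varepsilon:A\to k$ with $\varepsilon(1)=1$ and a basis $(a_\alpha)$ of $\bar A=\ker\varepsilon$, and write
$$
a_\alpha a_\beta=\varepsilon_{\alpha\beta}+c^\gamma_{\alpha\beta}a_\gamma .
$$
Let $\T$ be the free operad on a symmetric binary operation $\mu$ of degree $0$ and on the space $\bar A^*$ of unary operations of degree $1$. We denote the dual basis of $\bar A^*$ by $(\xi^\alpha)$. The \emph{weight} is the number of generators. For a unary operation $u$, we set $[u,p]=u\circ p-(-1)^{|u||p|}\sum_ip\circ_iu$. We define a derivation $d$ of $\T$ and a unary operation $\theta$ by
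$$
d\mu=0,\qquad d\xi^\gamma=-c^\gamma_{\alpha\beta}\,\xi^\alpha\xi^\beta,\qquad \theta=-\varepsilon_{\alpha\beta}\,\xi^\alpha\xi^\beta .
$$
With $\Xi=a_\alpha\otimes\xi^\alpha$, the last two formulas read
\begin{equation}\label{Xi}
d\Xi+\Xi^2+1\otimes\theta=0 .
\end{equation}
Applying $d$ and using the associativity of $A$, we get $d\theta=0$ and $d^2\xi^\gamma=[\theta,\xi^\gamma]$.

\begin{dei}
Let $\I\subset\T$ be the ideal generated by the associativity relation for $\mu$, the Leibniz relations $r^\gamma=[\xi^\gamma,\mu]$, and the images under the linear forms on $A$ of
$$
\rho:=[a_\alpha,a_\beta]\otimes\mu\circ(\xi^\alpha,\xi^\beta).
$$
We put $\Q_A:=\T/\I$.
\end{dei}

\begin{lem}
The ideal $\I$ is stable under $d$, and $d^2=[\theta,-]$ on $\Q_A$.
\end{lem}

\begin{proof}
Modulo the Leibniz relations, $[\xi^\alpha\xi^\beta,\mu]\equiv\mu\circ(\xi^\alpha,\xi^\beta)-\mu\circ(\xi^\beta,\xi^\alpha)$. Together with \eqref{Xi}, this gives
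$$
\rho\equiv[\Xi^2,\mu]=-a_\gamma\otimes dr^\gamma-1\otimes[\theta,\mu].
$$
So $\I$ is also generated by the associativity relation, the $r^\gamma$, the $dr^\gamma$ and $[\theta,\mu]$. The first and the last are killed by $d$, and
$$
d^2r^\gamma=[[\theta,\xi^\gamma],\mu]=[\theta,r^\gamma]-[\xi^\gamma,[\theta,\mu]]\in\I .
$$
Hence $d\I\subset\I$. The derivations $d^2$ and $[\theta,-]$ of $\Q_A$ agree on the generators.
\end{proof}

The ideal $\I$ is homogeneous for the weight. The weightwise continuous dual $\C_A$ of $\Q_A$ is therefore a conilpotent curved cooperad. Its predifferential lowers the weight by one, and its curvature is supported in weight two.

\begin{dei}
We set $\Cxi:=\Omega\,\C_A$, the cobar construction of \cite[\S 3.3]{HM12}.
\end{dei}

\subsection{Koszulity}

For commutative $A$, let $\Cx^A:=A\otimes\Lie_1$. This is the $k$-linear operad whose algebras are the $\Lie_1$-algebras over $A$. In particular $\Cx^A(1)=A$.

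\begin{thm}\label{koszul}
If $A$ is commutative, there is a quasi-isomorphism $\Cxi\to\Cx^A$, and $\Cxi$ is the Koszul resolution of $\Cx^A$.
\end{thm}

\begin{proof}
The operad $\Cx^A$ is generated by $\bar A$ and $\ell$, subject to the Jacobi relation and to
\begin{equation}\label{pres}
a_\alpha\circ a_\beta=\varepsilon_{\alpha\beta}\id+c^\gamma_{\alpha\beta}a_\gamma,\qquad \ell\circ_1a_\alpha=a_\alpha\circ\ell .
\end{equation}
Indeed, these relations move all unary generators to the root and multiply them there. Filter $\Cx^A$ by the number of generators. In arity $n$, the first nonzero step is $\Lie_1(n)$ and the next one is everything. The associated graded operad is thus $A_0\otimes\Lie_1$, where $A_0=k\oplus\bar A$ and $\bar A^2=0$.

This operad is quadratic, by \eqref{pres} for $A_0$, and its underlying $\Sb$-module is $A_0\circ\Lie_1$. So the second relation in \eqref{pres} defines a distributive law between the Koszul operads $A_0$ and $\Lie_1$. An operad obtained in this way is Koszul \cite[Theorem 8.6.5]{LV12}.

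The corelations of its Koszul dual cooperad are the Jacobi relation, all the $sa\circ sb$, and the $s\ell\circ_1sa+sa\circ s\ell$. Their annihilator is spanned by the associativity and Leibniz relations. Since $\rho=0$, this cooperad is $\C_A$, with its predifferential and curvature forgotten.

Send the generators of $\Cxi$ of weight one to the $a_\alpha$ and to $\ell$, and the other generators to $0$. The boundaries of the generators of weight two are the defining relations of $\Cx^A$, so we get a morphism of dg operads. It respects the weight filtrations, which are bounded below and exhaustive. Its associated graded is the Koszul resolution of $A_0\otimes\Lie_1$. It is therefore a quasi-isomorphism.
\end{proof}

For $A=\Cb$ and $\bar A=i\Rb$, the presentation \eqref{pres} is that of the operad $\Cx$, and the proof follows the one in \cite{Mil14}.

\begin{rem}
Commutativity is needed here. For any $A$, the space $H^1(\Cxi(2))$ is spanned by the $a\circ\ell\circ(b,c)$ modulo the relations \eqref{pres}. It is thus the quotient of $A$ by the ideal generated by the commutators. For $A=\Hb$, the bracket is null-homotopic.
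\end{rem}

\subsection{Description of the homotopy algebras}\label{descr}

We recall the following from \cite[\S\S 5.2, 6.2]{HM12}; see also \cite{LG19}. A $\Cxi$-algebra structure on a complex $V$ is a curved codifferential on the cofree coalgebra $\C_A(V)$ which extends the differential of $V$. An $\infty$-morphism $V\rightsquigarrow W$ is a morphism of coalgebras commuting with the codifferentials. These $\infty$-morphisms correspond naturally to the strict morphisms $R(V)\to W$, where the cobar-bar construction $R(V)$ is the free $\Cxi$-algebra on $\C_A(V)$ with a twisted differential.

Let $V$ be a vector space in degree $0$, with basis $(e_i)$ and coordinates $(t^i)$. The dual $\O_A(V)$ of $\C_A(V)$ is the complete free $\Q_A$-algebra on the $t^i$. It consists of power series without constant term in the graded commuting variables $\xi^{\alpha_1}\cdots\xi^{\alpha_p}t^i$, modulo the relations coming from $\rho$. These relations start in degree $2$. Since $\rho$ is a derivation in each argument, the relations of degree $2$ are generated over $k\ps V$ by the elements
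\begin{equation}\label{deg2}
\lambda([a_\alpha,a_\beta])\;\xi^\alpha t^i\,\xi^\beta t^j,\qquad\lambda\in A^* .
\end{equation}

A $\Cxi$-algebra structure on $V$ is then a continuous derivation $D$ of degree $1$ of the commutative algebra $\O_A(V)$ such that
$$
D\xi^\gamma+\xi^\gamma D=-c^\gamma_{\alpha\beta}\xi^\alpha\xi^\beta\qquad\textrm{and}\qquad D^2=\theta .
$$
A derivation satisfying the first condition is freely determined by $Dt$, where $t=t^ie_i$. The second condition need only be checked on $t$. An $\infty$-morphism $V\rightsquigarrow W$ is a continuous morphism of $\Q_A$-algebras $\O_A(W)\to\O_A(V)$ commuting with $D$.

Suppose that $A$ is commutative and that $\g$ is a $\Cx^A$-algebra with differential $\delta$. An $\infty$-morphism $V\rightsquigarrow\g$ is an element $\tau\in\Hom(\C_A(V),\g)$ of degree $0$ such that
\begin{equation}\label{MC}
(\delta+D+\Xi)\tau+\tfrac12\ell(\tau,\tau)=0 .
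\end{equation}

\section{Formal structures are homotopy algebras}\label{secformal}

We first identify the $\Cxi$-algebras in degree $0$ and place them in the homotopy category. We then specialise to commutative algebras.

\subsection{Associative algebras}

\begin{thm}\label{main}
Let $A$ be an associative algebra. The formula
$$
Dt=-J_{a_\alpha}(t)\,\xi^\alpha t
$$
defines an isomorphism between the category of $\Cxi$-algebras on vector spaces, with $\infty$-morphisms, and the category of formal $A$-manifolds, with holomorphic maps.
\end{thm}

\begin{proof}
For degree reasons, $Dt$ has the stated form for unique series $J_\alpha=J_{a_\alpha}\in\End(V)\ps V$. Extend $a\mapsto J_a$ linearly to $A$ by $J_1=\id$. We have
\begin{align*}
D^2t&=(\partial_{J_\alpha e_i}J_\beta)e_j\;\xi^\alpha t^i\,\xi^\beta t^j-J_\gamma\,D\xi^\gamma t,\\
D\xi^\gamma t&=-c^\gamma_{\alpha\beta}\,\xi^\alpha\xi^\beta t+(\partial_{e_i}J_\beta)e_j\;\xi^\gamma t^i\,\xi^\beta t^j+J_\beta\,\xi^\gamma\xi^\beta t .
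\end{align*}
The variables $\xi^\alpha t^i$ anticommute. Hence
$$
D^2t-\theta t=(J_{a_\alpha a_\beta}-J_\alpha J_\beta)\,\xi^\alpha\xi^\beta t+\tfrac12\,\N_{a_\alpha,a_\beta}(e_i,e_j)\;\xi^\alpha t^i\,\xi^\beta t^j ,
$$
where $\N_{a,b}(e_i,e_j)$ stands for the right-hand side of \eqref{torsion} on constant vector fields.

The two summands must vanish separately. The first one vanishes if and only if $J$ is a morphism of algebras. By \eqref{deg2}, the second one vanishes if and only if each Taylor coefficient of $(a,b)\mapsto\N_{a,b}(e_i,e_j)$ factors through the commutator map $\bar A\otimes\bar A\to A$. This is integrability.

A morphism $F^*:\O_A(W)\to\O_A(V)$ is determined by the image $F(t)$ of the coordinates $t'$ of $W$, which is an arbitrary map $\widehat V\to\widehat W$. We have
$$
DF^*t'=-dF\cdot J_\alpha\,\xi^\alpha t,\qquad F^*Dt'=-J'_\alpha(F)\cdot dF\;\xi^\alpha t .
$$
So $F^*$ commutes with $D$ exactly when $F$ is holomorphic. On both sides, composition is substitution of series.
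\end{proof}

We use two results of Hinich \cite[\S 4]{Hin97}, \cite{Hin03}. First, the algebras over a dg operad in characteristic $0$ form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. The mapping space from a cofibrant $R$ to $W$ is $\Hom(R,W\otimes\Omega(\Delta^\bullet))$, where $\Omega(\Delta^n)$ denotes polynomial forms. Second, a quasi-isomorphism of operads induces a Quillen equivalence.

\begin{thm}\label{homotopy}
Let $A$ be an associative algebra. The functor $V\mapsto R(V)$ is an equivalence from the category of Theorem \ref{main} to the $\infty$-category of dg $\Cxi$-algebras with cohomology concentrated in degree $0$.
\end{thm}

\begin{proof}
We first show that $R(V)$ is a cofibrant resolution of $V$. It is cofibrant, since the boundary of a generator of weight $w$ involves only generators of smaller weight. Filter $R(V)=\Omega\C_A\circ\C_A\circ V$ by the total weight in $\Omega\C_A\circ\C_A$. The predifferential, the curvature and the operations of $V$ all lower this weight. What remains on the associated graded is the twisted composite product of a conilpotent cooperad with its cobar construction, which is acyclic in positive weight \cite[\S 6.5]{LV12}. So the inclusion $V\subset R(V)$ is a quasi-isomorphism of complexes, and the counit $R(V)\to V$ is a quasi-isomorphism of algebras.

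An $n$-simplex of the mapping space from $R(V)$ to $W$ is thus an $\infty$-morphism $V\rightsquigarrow W\otimes\Omega(\Delta^n)$. Now $\C_A(V)$ lies in degrees $\leq0$ and the target lies in degrees $\geq0$. Such a morphism is therefore a series $F$ with coefficients in $W\otimes\Omega^0(\Delta^n)$. The component of its equation in $\Omega^1(\Delta^n)$ says that $F$ is constant on $\Delta^n$. Hence the mapping space is the discrete set of $\infty$-morphisms $V\rightsquigarrow W$, and our functor is fully faithful.

Finally, let $\g$ be a $\Cxi$-algebra with cohomology $H$ in degree $0$. Write $\g=H\oplus K$ as a complex, with $K$ acyclic. Let $m_w:\C_A^{(w)}(\g)\to\g$ denote the operations of weight $w\geq1$, and suppose that those of weight $<w$ preserve $H$. The structure equation expresses the boundary of $m_w$ through operations of smaller weight and the identity. So the $K$-component of $m_w$ on $\C_A^{(w)}(H)$ takes values in the cycles, and it has the form $\delta h$.

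Extend $h$ by zero, and conjugate the codifferential by the automorphism of $\C_A(\g)$ with components $\id$ and $\pm h$. This leaves smaller weights unchanged and, for the right sign, makes $m_w$ preserve $H$. The process converges weight by weight to an $\infty$-isomorphic structure on $\g$ for which $H$ is a subalgebra. We obtain an $\infty$-quasi-isomorphism $H\rightsquigarrow\g$, hence a quasi-isomorphism $R(H)\to\g$.
\end{proof}

\subsection{Commutative algebras}

From here on $A$ is commutative, unless we say otherwise. Theorems \ref{koszul}, \ref{main} and \ref{homotopy} and Hinich's second result give the following.

\begin{thm}\label{strict}
The $\infty$-category of $\Lie_1$-algebras $\g$ over $A$ with cohomology concentrated in degree $0$ is equivalent to the category of formal $A$-manifolds. The manifold $M_\g$ attached to $\g$ has tangent module $H^0(\g)$ at the origin.
\end{thm}

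We need a concrete description of $M_\g$. It relies on two standard facts about $\Li$-algebras.

\begin{enumerate}
\item[(a)] Let $P$ be an $\Li$-algebra over $A$ on a bounded above complex of projective modules. The cobar-bar construction over $A$ gives a $\Lie_1$-algebra $\g_P$ and a natural $A$-linear $\infty$-quasi-isomorphism $P\rightsquigarrow\g_P$. It is functorial for $A$-linear $\infty$-morphisms and commutes with base change. Conversely, let $\g$ be as in Theorem \ref{strict}. Homotopy transfer from a cofibrant replacement of $\g$ makes any projective resolution $P$ of $H^0(\g)$ into an $\Li$-algebra with $\g_P\simeq\g$. See \cite[Chapters 10, 11]{LV12}, and \cite{Hue11} for transfer over a ring containing $\mathbb Q$.
\item[(b)] An $\infty$-quasi-isomorphism induces a bijection on gauge classes of Maurer--Cartan elements with coefficients in the maximal ideal of $k\ps V$ \cite{Kon03, DR15}.
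\end{enumerate}

\begin{prop}\label{KS}
Let $\g$ be as in Theorem \ref{strict} and let $\dim V<\infty$. The maps of formal manifolds $\eta:\widehat V\to M_\g$ correspond to the gauge classes of Maurer--Cartan elements $F\in\g^0\ps V$ with $F(0)=0$. There is an isomorphism of $A\ps V$-modules
$$
\eta^*T_{M_\g}\cong H^0\big(\g\ps V,\ \delta+\ell(F,-)\big)
$$
which takes $d\eta(v)$ to the class of $\partial_vF$. The same holds for $M_{\g_P}$ and the twisted complexes of an $\Li$-algebra $P$ as in \textup{(a)}.
\end{prop}

\begin{proof}
Let $H=H^0(\g)$, and let $\tau=F_0(t)+h_\alpha(t)\xi^\alpha t+\cdots$ be the $\infty$-quasi-isomorphism $H\rightsquigarrow\g$ found above. The first two components of \eqref{MC} are
$$
\delta F_0+\tfrac12\ell(F_0,F_0)=0,\qquad a_\alpha\partial_wF_0-\partial_{J_\alpha w}F_0=\pm\big(\delta+\ell(F_0,-)\big)h_\alpha w\quad(w\in H).
$$
The first equation says that $F_0$ is an $\Li$-quasi-isomorphism over $k$ from the abelian algebra $H$ to $\g$. By (b), every $F$ is gauge equivalent to $F_0\circ\eta$ for a unique $\eta$.

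For $F=F_0\circ\eta$, the map $w\mapsto(\partial_wF_0)\circ\eta$ is a chain map from $H\ps V$ to the twisted complex. It is a quasi-isomorphism, because it is one on the associated graded for the order in $V$. The second equation shows that it is $A$-linear on cohomology.

Gauge transformations and $A$-linear $\infty$-quasi-isomorphisms induce $A\ps V$-linear quasi-isomorphisms of twisted complexes, which preserve the class of $\partial_vF$. This gives the general case.
\end{proof}

\begin{cor}\label{flat}
If the tangent module $H$ of a formal $A$-manifold is projective, then its Lie algebra is quasi-isomorphic to the abelian algebra $H$, and $J$ is constant in suitable coordinates. The holomorphic maps between constant structures are the series with $A$-multilinear coefficients.
\end{cor}

\begin{proof}
Take $P=H$ in (a). All brackets vanish for degree reasons. The last assertion is the equation $dF\cdot a=a\cdot dF$, read order by order.
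\end{proof}

\section{Convergence}\label{secconv}

In this section, we pass between $A$-manifolds and $\Li$-algebras over $A$ by means of singular foliations. The construction works for analytic and smooth germs. Its formal version is used in Section \ref{secglob}.

\subsection{Foliations over an algebra}

Let $S$ be the germ of $k^r$ at the origin, with coordinates $t$, ring of functions $\O_S$ and maximal ideal $\m_S$. We consider three settings.
\begin{itemize}
\item[(F)] Formal: $A$ is Noetherian, and $A_S:=A\ps t$.
\item[(An)] Analytic: $k$ is $\Rb$ or $\Cb$, $A=k\{x\}/I$ is a local analytic algebra, and $A_S:=k\{x,t\}/(I)$.
\item[(Sm)] Smooth: $k=\Rb$, $A$ is local and finite-dimensional with residue field $\Rb$, and $A_S:=A\otimes\O_S$.
\end{itemize}
We call an $A$-module \emph{admissible} if it is finitely generated in (F), and finite-dimensional in (An) and (Sm).

Let $\Theta_S=A_S^r$ be the Lie algebra of $A$-linear vector fields $f^i\partial/\partial t^i$. If $B$ is another germ, a \emph{family} $\phi:B\to S$ is an element of $(\m_BA_B)^r$. Substitution of $\phi$ is a morphism of $A$-algebras $A_S\to A_B$, so families can be composed. Ordinary maps of germs are the families with components in $\O_B$.

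\begin{dei}
A \emph{foliation} on $S$ is an $A_S$-submodule $\F\subset\Theta_S$, closed under the bracket, whose \emph{normal module} $N=\Theta_S/\F$ is flat over $\O_S$ and has an admissible \emph{fibre} $N/\m_SN$.
\end{dei}

In (An) and (Sm), $N$ is finite over $\O_S$, hence free; in (An) this is the Weierstrass finiteness theorem. In all settings, $N$ has a resolution by finite free $A_S$-modules which starts with $\Theta_S$. In (Sm) this holds because the successive kernels are finite free over $\O_S$.

\begin{lem}\label{exact}
Let $K$ be a complex of finite free $A_S$-modules in degrees $\leq0$. Then $K/\m_SK$ is exact in negative degrees if and only if $K$ is exact in negative degrees and $H^0(K)$ is flat over $\O_S$.
\end{lem}

\begin{proof}
Since $A_S$ is flat over $\O_S$, the second condition implies the first. Assume the first.

In (F) and (An), the coordinates form a regular sequence in the Jacobson radical of the Noetherian ring $A_S$. If $K/t^1K$ is exact in negative degrees, then $t^1$ is surjective on $H^i(K)$ for $i<0$ and injective on $H^0(K)$. By Nakayama's lemma and induction on the number of coordinates, $K$ is exact in negative degrees and $t$ is a regular sequence on $H^0(K)$. The local criterion gives flatness.

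In (Sm), $K$ is a complex of finite free modules over the local ring $\O_S$. It splits over $\O_S$ into a contractible complex and a free module in degree $0$.
\end{proof}

Let $\F$ be a foliation on $S$ and let $\phi:B\to S$ be a family. Pulling back by $\phi$ does not change the reduction of a complex at the origin. By Lemma \ref{exact}, it takes a free resolution of $N$ to a free resolution of $\phi^*N$, and $\phi^*N$ is flat over $\O_B$ with the same fibre as $N$. We put
$$
\kappa_\phi:\Theta_B\xrightarrow{d\phi}\phi^*\Theta_S\to\phi^*N,\qquad\phi^{-1}\F:=\ker\kappa_\phi .
$$
The module $\phi^{-1}\F$ is closed under the bracket. Indeed, if $d\phi(X)=f^i\phi^*\zeta_i$ and $d\phi(Y)=g^i\phi^*\zeta_i$ with $\zeta_i\in\F$, then
$$
d\phi[X,Y]=(Xg^i-Yf^i)\,\phi^*\zeta_i+f^ig^j\phi^*[\zeta_i,\zeta_j].
$$
If $\kappa_\phi$ is onto, $\phi^{-1}\F$ is thus a foliation with normal module $\phi^*N$. A \emph{morphism of foliations} $(B,\G)\to(S,\F)$ is a family $\phi$ with $\G\subset\phi^{-1}\F$.\\

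The basic example comes from an action $J$ of $A$ on the tangent bundle of a germ $M$. It makes $T_M$ an $A_M$-module. In (An) one substitutes the commuting matrices $J_{x_\nu}(t)$ for the variables $x_\nu$; this converges since they are nilpotent at the origin. Let
$$
\F_M:=\ker(\Theta_M\to T_M).
$$
This module is generated by the $(a-J_a)X$ with $a\in A$ and $X\in T_M$. This is clear in (Sm), and it follows by completion in (F). In (An) it follows by substituting $x'=J_x$ in an identity $g(x,t)-g(x',t)=\sum(x_\nu-x'_\nu)g_\nu(x,x',t)$. The image in $T_M$ of the bracket
\begin{equation}\label{gens}
[(a-J_a)X,(b-J_b)Y]
\end{equation}
is $\N_{a,b}(X,Y)$. So $J$ is integrable if and only if $\F_M$ is a foliation. Similarly, an ordinary map between $A$-manifolds is holomorphic if and only if it is a morphism of foliations.

\subsection{Homotopy Lie algebras and foliations}

Let $P=(\cdots\to P^{-1}\to P^0)$ be a resolution of an admissible module by finite free $A$-modules, with $P^0=A^r$. Put $z_0=t$. For $j\geq1$, let $z_j$ be a column of variables of degree $j$, dual to a basis of $P^{-j}$. Let $C(P)$ be the graded commutative algebra freely generated over $A_S$ by $z_1,z_2,\dots$. An element of $C(P)$ is \emph{decomposable} if it is at least quadratic in these variables.

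An \emph{$\Li$-structure} on $P$ is an $A$-linear derivation $Q$ of $C(P)$ of degree $1$, satisfying the chain rule on $A_S$, with $Q^2=0$ and with linear part the differential of $P$. An \emph{$\infty$-morphism} $P\rightsquigarrow P'$ is a morphism of dg algebras $C(P')\to C(P)$ which extends substitution of a family $S\to S'$. In (F) these are the usual notions over $A$. In (An) and (Sm) we call them \emph{convergent} and \emph{smooth}.

We can write
$$
Qz_j=\delta_{j+1}z_{j+1}+\textrm{decomposable terms},
$$
where the $\delta_j$ are matrices over $A_S$. They form a complex $P_S=(\cdots\xrightarrow{\delta_2}P_S^{-1}\xrightarrow{\delta_1}\Theta_S)$ with reduction $P$. If $\zeta_i$ are the columns of $\delta_1$, then
\begin{equation}\label{Q2}
Q^2z_0=\delta_1Qz_1-\tfrac12z_1^iz_1^j[\zeta_i,\zeta_j].
\end{equation}
By \eqref{Q2} and Lemma \ref{exact}, $\im\delta_1$ is a foliation with fibre $H^0(P)$, and $P_S$ resolves its normal module. The family underlying an $\infty$-morphism is a morphism of foliations.

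The Maurer--Cartan elements of $P$ with parameters in $B$ are just the families $\phi:B\to S$. The twisted complex is $\phi^*P_S$, and the map $v\mapsto[\partial_v\phi]$ of Proposition \ref{KS} is $\kappa_\phi$.

\begin{prop}[cf.\ \cite{LLS20, LL22}]\label{lift}
Every foliation comes from an $\Li$-algebra $P$, where $P_S$ may be any finite free resolution of the normal module starting with $\Theta_S$. Every morphism between the foliations of $P$ and $P'$ comes from an $\infty$-morphism.
\end{prop}

\begin{proof}
Start with $Qz_j=\delta_{j+1}z_{j+1}$ for all $j$. Suppose that $Q$ has been corrected by decomposable terms so that $Q^2z_i=0$ for $i<j$. The column $o=Q^2z_j$ is decomposable. If $j=0$, it lies in the image of $\delta_1$, by \eqref{Q2} and involutivity. If $j\geq1$, the derivation $Q^2$ kills the decomposable terms of $Qz_{j-1}$, so that
$$
\delta_jo=Q^2(Qz_{j-1})=Q(Q^2z_{j-1})=0 .
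$$
In both cases $o=\delta_{j+1}c$ with $c$ decomposable. Subtracting $c$ from $Qz_{j+1}$ gives $Q^2z_j=0$ and does not affect the earlier equations.

Now let $\phi:S\to S'$ be a morphism of foliations. Extend it to a morphism of graded algebras $\Phi:C(P')\to C(P)$ by $\Phi z'_j=0$ for $j\geq1$. Then $E=Q\Phi-\Phi Q'$ is a derivation along $\Phi$, and $QE+EQ'=0$. Suppose that $Ez'_i=0$ for $i<j$, and put $o=Ez'_j$. If $j=0$, then $o=z_1^i\,d\phi(\zeta_i)$ lies in the image of $\phi^*\delta'_1$ by hypothesis. If $j\geq1$, then
$$
(\phi^*\delta'_j)\,o=EQ'z'_{j-1}=-QEz'_{j-1}=0 .
$$
Since $\phi^*P'_{S'}$ is exact in negative degrees, in both cases $o=(\phi^*\delta'_{j+1})c$ for some $c$. Adding $c$ to $\Phi z'_{j+1}$ completes the induction step.
\end{proof}

\subsection{The manifold of a foliation}

In this subsection, the setting is (An) or (Sm).

\begin{lem}\label{frob}
Let $\F$ be a foliation on $S$, and let $\phi:B\to S$ be a family with $\kappa_\phi(T_B)=\phi^*N$. Then there is a submersion $\pi:B\to M$ onto an $A$-manifold such that $\phi^{-1}\F=\pi^{-1}\F_M$. Its fibres are the leaves of $T_B\cap\phi^{-1}\F$.
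\end{lem}

\begin{proof}
Put $\G=\phi^{-1}\F$. The module $T_B\cap\G$ is involutive, and it is the kernel of a surjection of finite free $\O_B$-modules. By the Frobenius theorem, there are coordinates $(u,w)$ in which it is spanned by the $\partial_w$. The $\partial_u$ then give a basis of $\phi^*N$. Let $J_a(u,w)$ be the matrix of $a\in A$ in this basis.

We have $(a-J_a)\partial_u\in\G$. Taking the bracket with $\partial_w$ gives $(\partial_wJ_a)\partial_u\in\G$, so $\partial_wJ_a=0$. Thus $J$ is an action on the tangent bundle of the $u$-space $M$. The module $\pi^{-1}\F_M$ is generated by the $\partial_w$ and the $(a-J_a)\partial_u$, so it is contained in $\G$. The two quotients are free on the $\partial_u$, so the two modules are equal. Integrability follows from \eqref{gens}.
\end{proof}

Let $Z=(S,\F)$ be a foliation. Choose a $k$-subspace $\Sigma\subset A^r$ which maps isomorphically onto the fibre of $N$. The inclusion is a linear family $\sigma:\Sigma\to S$, and $\kappa_\sigma:T_\Sigma\to\sigma^*N$ is bijective. By Lemma \ref{frob}, the germ of $\Sigma$ is an $A$-manifold, which we denote by $M_Z$. Explicitly, $J_a$ is multiplication by $a$ on $\sigma^*N$. When $Z=(M,\F_M)$ we choose $\sigma=\id$, so that $M_Z=M$.

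An $\Li$-algebra $P$ is \emph{minimal} if its differential vanishes modulo the maximal ideal of $A$. We say that two $\infty$-morphisms are \emph{homotopic} if their Taylor expansions induce the same morphism $\g_P\to\g_{P'}$ in the homotopy category.

\begin{thm}\label{conv}
In the settings \textup{(An)} and \textup{(Sm)}, this construction defines a functor $P\mapsto M_P$ from convergent, respectively smooth, $\Li$-algebras to germs of $A$-manifolds.
\begin{enumerate}
\item It is full and essentially surjective.
\item It induces a bijection from isomorphism classes of minimal $\Li$-algebras to isomorphism classes of germs.
\item On Taylor expansions it is the functor of Theorem \ref{strict}. In \textup{(An)}, it is therefore an equivalence of categories once homotopic $\infty$-morphisms are identified.
\end{enumerate}
\end{thm}

\begin{proof}
We first attach an ordinary map $[\psi]:B\to M_Z$ to each family $\psi:B\to S$. Lemma \ref{frob} applies to the family $\Psi=\psi+\sigma$ on $B\times\Sigma$. The germ $0\times\Sigma$ is a complete transversal to the leaves, so we may take for $\pi$ a retraction $B\times\Sigma\to M_Z$. It is the only retraction which is constant on the leaves. Let $[\psi]$ be its restriction to $B\times0$. Then
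\begin{equation}\label{class}
[\psi\circ g]=[\psi]\circ g,\qquad[\sigma]=\id,\qquad[\psi]^{-1}\F_{M_Z}=\psi^{-1}\F
\end{equation}
for every ordinary map $g$. The first equality follows from the uniqueness of $\pi$. The second holds because, for $\psi=\sigma$, the family $\Psi$ factors through the addition of $\Sigma$. The third is the restriction to $B\times 0$ of the isomorphism $\Psi^*N\cong\pi^*T_{M_Z}$, which takes $\kappa_\Psi$ to $d\pi$.

For a morphism of foliations $\phi:Z\to Z'$, put $M(\phi):=[\phi\circ\sigma]$. It is holomorphic by the third equality in \eqref{class}. Its derivative at the origin is the map induced by $\phi$ on the fibres. We claim that
\begin{equation}\label{funct}
[\phi\circ\psi]=M(\phi)\circ[\psi].
\end{equation}
Indeed, a vector field tangent to the fibres of $\pi$ lies in $\Psi^{-1}\F\subset(\phi\circ\Psi)^{-1}\F'$. By \eqref{class}, it kills $[\phi\circ\Psi]$. So this map factors through $\pi$. Its restriction to $0\times\Sigma$ is $M(\phi)$, and restricting to $B\times0$ gives \eqref{funct}. Taking $\psi$ to be a composite with $\sigma$, we see that $M$ is a functor on foliations, hence on $\Li$-algebras. It fixes $A$-manifolds and holomorphic maps.

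(1) By Proposition \ref{lift}, it is enough to work with foliations, where essential surjectivity is clear. The map $\eta=[\id_S]$ is a morphism of foliations $Z\to M_Z$. It is bijective on the fibres, so $M(\eta)$ is invertible. Also $\sigma':M_{Z'}\to Z'$ is a morphism with $M(\sigma')=\id$. A holomorphic map $F:M_Z\to M_{Z'}$ is thus the image of
$$
\sigma'\circ F\circ M(\eta)^{-1}\circ\eta .
$$

(2) Let $M$ be a germ of $A$-manifold. Choose a submanifold $i:S\subset M$ whose tangent space is spanned by a minimal set of generators of the $A$-module $T_0M$. By Nakayama's lemma, $\kappa_i$ is onto. So $i^{-1}\F_M$ is a foliation and $M(i)$ is an isomorphism. Applying Proposition \ref{lift} to a minimal resolution of its normal module, we get a minimal $P$ with $M_P\cong M$.

Suppose that $P$ and $P'$ are minimal and that $M_P\cong M_{P'}$. By (1), the isomorphism comes from an $\infty$-morphism. Its linear part is a quasi-isomorphism of minimal free resolutions, hence an isomorphism. The family $S\to S'$ is then invertible by the inverse function theorem. The other components are triangular with invertible linear parts, so the $\infty$-morphism is invertible.

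(3) By Proposition \ref{KS}, a family $\psi$ defines a formal map $\eta_\psi$ to $M_{\g_P}$ with differential $\kappa_\psi$. So $\eta_\sigma$ is an isomorphism of formal $A$-manifolds. Moreover $\eta_\Psi$ is constant on the fibres of $\pi$, which gives $\eta_\psi=\eta_\sigma\circ[\psi]$. Hence the isomorphisms $\eta_\sigma$ are natural in $P$. An analytic map is determined by its Taylor series, and the last assertion follows from Theorem \ref{strict}.
\end{proof}

\begin{rem}
Theorem \ref{conv} applies, after a splitting, to every analytic germ over a finitely generated commutative algebra and to every smooth germ over a finite-dimensional one. The argument is the one used for a single operator in \cite{BKM22}. Choose $a\in A$ which separates the complex points of the support of $T_0M$. Let $h$ be locally constant near the spectrum of $J_a(0)$, with $h(\bar z)=\overline{h(z)}$ if $k=\Rb$. By Runge's theorem, $h(J_a)$ is a $C^1$-limit of polynomials in $J_a$, so it can be adjoined to $A$ without losing integrability. We obtain in this way idempotents $e$ and, over the non-real points, a complex structure $i$. The equations $\N_{e,e}=\N_{e,b}=0$ split the germ as a product. The equations $\N_{i,i}=\N_{i,b}=0$ make the non-real factors complex manifolds \cite{NN57} with holomorphic $J_b$. Each factor is then a germ over a local algebra of type (An) or (Sm).
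\end{rem}

\section{Globalisation}\label{secglob}

We first let the base point move in a smooth manifold. We then replace $\Spec A$ by a scheme, and we apply the result to hypercomplex manifolds.

\subsection{Manifolds and flat sections}

In this subsection, $A$ is any associative algebra over $\Rb$. Let $M$ be a smooth manifold of dimension $m$. The bundle of formal coordinate systems on $M$ is principal under the group of formal diffeomorphisms of $\Rb^m$. By Theorem \ref{main}, this group acts on the set of $\Cxi$-algebra structures on $\Rb^m$. Let $E_A(M)$ be the associated bundle.

In a chart with coordinates $u$, a section of $E_A(M)$ is a collection of series $J_a(u,t)$ whose coefficients are smooth in $u$. It is \emph{flat} if these series are killed by the operators $\partial/\partial u^i-\partial/\partial t^i$. A \emph{flat morphism} between flat sections over $M$ and $M'$ consists of a smooth map $f:M\to M'$ and a smooth family $F(u,t)$ of $\infty$-morphisms, from the algebra at $u$ to the algebra at $f(u)$, such that $f(u)+F(u,t)$ is killed by the same operators.

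\begin{thm}\label{families}
Taylor expansion is an equivalence from the category of smooth $A$-manifolds to the category of manifolds $M$ with a flat section of $E_A(M)$, with flat morphisms.
\end{thm}

\begin{proof}
By induction on the order in $t$, a series $s(u,t)$ is killed by these operators if and only if it is the Taylor expansion of $s(u+t,0)$. In particular, flatness does not depend on the chart. The conditions of Definition \ref{defA} are differential equations, so they hold if and only if they hold for the Taylor expansion at every point. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Manifolds over a scheme}

We return to commutative algebras, in the setting (F). Let $X$ be a separated Noetherian $k$-scheme.

\begin{dei}\label{defX}
A \emph{formal $X$-manifold} is a finite-dimensional formal manifold $S=\widehat V$ with a foliation $\F_U$ over $\O(U)$ for each affine open $U\subset X$. We require that $\F_U$ generates $\F_{U'}$ for $U'\subset U$, so that the fibres glue to a coherent quotient $\Hc$ of $V\otimes\O_X$. We also require that $V\to H^0(X,\Hc)$ is bijective and that $H^i(X,\Hc)=0$ for $i>0$. A morphism is an ordinary map which is a morphism of foliations over every $U$.
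\end{dei}

For $X=\Spec A$, flatness and completeness make $T_S\to N$ bijective. We then recover the finite-dimensional formal $A$-manifolds, by \eqref{gens}. For $X=\Pb^1$, torsion sheaves $\Hc$ correspond to Nijenhuis operators, and $\Hc=\O(n)$ corresponds to Veronese webs.

Let $\Ls(A)$ be the $\infty$-category of $\Lie_1$-algebras over $A$ whose cohomology is a finitely generated module in degree $0$. Let $\Ls(X)$ be the limit of the $\Ls(\O(U))$ under base change. Its objects are the quasi-coherent $\Lie_1$-algebras on $X$ whose cohomology is a coherent sheaf in degree $0$. By Theorem \ref{strict}, all these are ordinary categories.

Let $S$ be finite-dimensional, let $\g\in\Ls(A)$ and let $\eta:S\to M_\g$ be a map. We denote by $\K(\eta)$ the kernel of the $A_S$-linear extension $\Theta_S\to\eta^*T_{M_\g}$ of $d\eta$. We say that $\eta$ \emph{generates} if the image of $d\eta(0)$ generates the $A$-module $H^0(\g)$.

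Represent $\g$ by an $\Li$-algebra on a finite free resolution, with foliation $\F'$, and represent $\eta$ by a family $\phi$. Proposition \ref{KS} gives $\K(\eta)=\phi^{-1}\F'$. Hence $\K(\eta)$ is a foliation with fibre $H^0(\g)$ when $\eta$ generates. Its formation commutes with restriction to an affine open $\Spec A'\subset\Spec A$, because $A\ps t\to A'\ps t$ is flat.

\begin{lem}\label{univ}
Let $\F$ be a foliation on $S$ over $A$. There are $\g\in\Ls(A)$ and a generating map $\eta:S\to M_\g$ with $\K(\eta)=\F$. Every such pair is universal: if $\g'\in\Ls(A)$ and $\eta':S\to M_{\g'}$ satisfies $\F\subset\K(\eta')$, there is a unique morphism $u:\g\to\g'$ with $u\circ\eta=\eta'$.
\end{lem}

\begin{proof}
Let $P$ be an $\Li$-algebra with foliation $\F$, as in Proposition \ref{lift}. Take $\g=\g_P$, and take for $\eta$ the map defined by the identity family. Represent $\g'$ by an $\Li$-algebra $P'$ and $\eta'$ by a family $\phi$. The hypothesis says that $\phi$ is a morphism of foliations. By Proposition \ref{lift} it comes from an $\infty$-morphism, which gives $u$.

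For uniqueness, let $u$ and $u'$ be holomorphic maps with $u\circ\eta=u'\circ\eta$ which agree in orders $<n$. Their difference in order $n$ is a symmetric $n$-linear map. The holomorphy equation in order $n-1$ shows that it is $A$-linear in each variable. It vanishes on the image of $d\eta(0)$, which generates, so it is zero. Hence $u=u'$.

For any other generating pair with kernel $\F$, the morphism $u$ is bijective on $H^0$. It is then an isomorphism, so that pair is universal too.
\end{proof}

\begin{thm}\label{schemes}
The category of formal $X$-manifolds is equivalent to the full subcategory of $\Ls(X)$ formed by the $\g$ whose cohomology sheaf $\Hc$ is globally generated, with $\dim H^0(X,\Hc)<\infty$ and $H^i(X,\Hc)=0$ for $i>0$.
\end{thm}

\begin{proof}
Let $\g$ be such an object. The homotopy limit of the $\g(U)$ is a $\Lie_1$-algebra over $k$ with cohomology $H^*(X,\Hc)$. By Theorem \ref{strict} for the algebra $k$, it defines a finite-dimensional formal manifold $M_\g$ such that
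\begin{equation}\label{lim}
\Hom(S,M_\g)=\lim_U\Hom(S,M_{\g(U)})
\end{equation}
for every formal manifold $S$. The projections $\eta_U:M_\g\to M_{\g(U)}$ generate, since $\Hc$ is globally generated. The foliations $\F_U=\K(\eta_U)$ make $M_\g$ a formal $X$-manifold, functorially in $\g$.

A morphism $\g\to\g'$ is a compatible collection of morphisms $\g(U)\to\g'(U)$. By Lemma \ref{univ}, this is a compatible collection of maps $\eta'_U:M_\g\to M_{\g'(U)}$ with $\F_U\subset\K(\eta'_U)$. By \eqref{lim}, this is a map $F:M_\g\to M_{\g'}$ with $\F_U\subset F^{-1}\F'_U$. So the functor is fully faithful.

Now let $(S,\F)$ be a formal $X$-manifold. Choose for each $U$ a pair $(\g_U,\eta_U)$ as in Lemma \ref{univ}. For $U'\subset U$, its base change is a generating pair with kernel $\F_{U'}$, so it is uniquely isomorphic to $(\g_{U'},\eta_{U'})$. Uniqueness gives the cocycle condition, and we obtain an object $\g\in\Ls(X)$ with cohomology $\Hc$. By \eqref{lim}, the $\eta_U$ define a map $S\to M_\g$, which pulls the foliations back to the $\F_U$. Its derivative is the bijection $V\to H^0(X,\Hc)$, so it is an isomorphism.
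\end{proof}

\subsection{Hypercomplex manifolds}

Let $k=\Rb$, and let $X$ be the conic $q^2=0$ in the projective plane of imaginary quaternions, so that $X_\Cb\cong\Pb^1$. The quotient $\E$ of $\Hb\otimes\O_X$ by the image of left multiplication by $q$ is a bundle of right $\Hb$-modules, with $\E_\Cb\cong\O(1)^{\oplus2}$. For a finite-dimensional left $\Hb$-module $V$, we put $\V=\E\otimes_\Hb V$. The link between such modules and sheaves on $\Pb^1$ is classical; see \cite{HKLR87, Qui98}.

\begin{cor}\label{hyper}
The category of finite-dimensional formal hypercomplex manifolds is equivalent to the following one. An object is a finite-dimensional $\Hb$-module $V$ with arbitrary classes
$$
\omega_n\in\Ext^1_X(S^n\V,\V),\qquad n\geq3 .
$$
A morphism is an $\Hb$-linear map compatible with all the $\omega_n$.
\end{cor}

These objects are the strict algebras over the operad freely generated over $\Hb$ by the duals of the bimodules $\Ext^1_X(\E^{\otimes n},\E)$ for $n\geq3$.

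\begin{proof}
We first identify formal hypercomplex manifolds with the formal $X$-manifolds for which $\Hc_\Cb$ is a sum of copies of $\O(1)$. The functor $V\mapsto\V$ is an equivalence onto the bundles of this type, and $H^0(X,\V)=V$; both facts can be checked over $\Cb$. Since $\Ext^1(\E,\E)=0$, the same holds for flat families over each $\O_S/\m_S^j$.

For an $X$-manifold of this type, $T_S$ is thus the module of sections of the normal sheaf. It carries a unique action of $\Hb$ for which $\F$ is the image of $q$. Conversely, every action of $\Hb$ on $T_S$ gives such a subbundle $\F$, and a map preserves these subbundles exactly when its differential is $\Hb$-linear. At the complex points of $X$, the subbundle $\F$ runs through the bundles $T^{0,1}$ of the complex structures given by the unit imaginary quaternions. So $\F$ is involutive if and only if the action is integrable.

By Theorem \ref{schemes}, it remains to describe the objects of $\Ls(X)$ with cohomology $\V$. Cover $X$ by two affine opens $U_0$ and $U_1$. By Corollary \ref{flat}, such an object is abelian on each of them. By Zariski descent, it is given by a gluing series $g=\id+\sum_{n\geq2}g_n$, where $g_n:S^n\V\to\V$ is defined on $U_0\cap U_1$. A morphism $g\to g'$ is a pair of series $f_0,f_1$, defined on $U_0$ and $U_1$, with $f_1\circ g=g'\circ f_0$.

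Consider the \v Cech complex of $\mathcal{H}om(\E^{\otimes n},\E)$. The $n+1$ copies of $\Hb$ and the group $\Sb_n$ act on it through a semisimple algebra. We can therefore choose an equivariant section of the projection from $1$-cochains to $H^1$. It gives representatives of the classes in $\Ext^1(S^n\V,\V')$ which are natural in $V$ and $V'$. Changing the two trivialisations in order $n$ changes $g_n$ by an arbitrary coboundary and leaves the lower orders fixed. So we may assume that every $g_n$ is the chosen representative of its class $\omega_n$. Here $\omega_2=0$, because $H^1(\Pb^1,\O(-1))=0$.

Let $(f_0,f_1)$ be a morphism between two such normalised objects. Its linear part is global, so it comes from an $\Hb$-linear map $u$. Let $n\geq2$, and suppose that $f_0$ and $f_1$ have no terms of orders $2,\dots,n-1$. In order $n$, the equation reads
$$
f_{1,n}-f_{0,n}=g'_n\circ u^{\otimes n}-u\circ g_n .
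$$
The left side is a coboundary and the right side is a chosen representative, so both vanish. Then $f_{0,n}$ and $f_{1,n}$ glue to a section of a bundle whose complexification is a sum of copies of $\O(1-n)$, and this section is zero. Hence $f_0=f_1=u$, and $u$ is compatible with all the $\omega_n$. Conversely, by naturality of the representatives, every such $u$ is a morphism.
\end{proof}

\end{document}
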